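# On the optimal growth of the interpolation points for rational interpolants of the exponential function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_n$ be the rational interpolant of degree $n$ to $e^z$ at $2n+1$ arbitrary complex points of modulus at most $cn$. We prove that $r_n\to e^z$ locally uniformly when $c<1$, with strong asymptotics for the error. The constant 1 is optimal: for $c>1$, every entire function is the limit of such interpolants. For $c<1$ we also show that $r_n$ has no zeros or poles in $|z|\le(2c_0-c)n$, where $c_0=0.66274\ldots$, and that this radius is sharp. This settles a conjecture of Claeys and Wielonsky. The proofs combine the Deift–Zhou method with an extremal principle that reduces the required inequalities to point distributions with at most two atoms.

## 1. Introduction and main results

The diagonal Padé approximants to $e^z$ converge locally uniformly in $\mathbb C$, and their zeros and poles, studied by Saff and Varga [9], lie at a distance of order $n$ from the origin. It is natural to ask how far the interpolation points can move before convergence is lost. Convergence was proved for bounded real points in [1], and for conjugate points in certain rectangles in [10]. Wielonsky [11] treated complex points of at most logarithmic growth, using the Deift–Zhou method for Riemann–Hilbert (RH) problems [3, 4, 5].

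The closest work to ours is that of Claeys and Wielonsky [2], who allow growth $O(n^{1-\alpha})$ with $\alpha>0$. They conjecture [2, Remark 1.3] that their theorem extends to points of modulus at most $cn$ with $c<c_0$. Here $c_0=0.66274\ldots$ is the positive zero of the increasing function
$$\eta(x)=\sqrt{1+x^2}+\log\frac{x}{1+\sqrt{1+x^2}}.$$

Let $N=2n+1$, and let $z_0,\dots,z_{2n}$ be complex points depending on $n$, with repetitions allowed. Put
$$\omega_n(z)=\prod_j(z-z_j),\qquad \rho_n=\max_j|z_j|.$$
There are polynomials $(p_n,q_n)\ne(0,0)$ such that
$$\deg p_n,\ \deg q_n\le n,\qquad (q_n(z)e^z-p_n(z))/\omega_n(z)\ \text{ is entire}.\tag{1.1}$$
For two such pairs, $p_n\hat q_n-\hat p_nq_n$ has degree at most $2n$ and is divisible by $\omega_n$, so it vanishes. Hence $r_n=p_n/q_n$ is well defined. Our $p_n$ has the opposite sign to that of [2].

**Theorem 1.1.** *Suppose that $\rho_n\le cn$ with $c<1$. For $n\ge n_0(c)$, the polynomials $p_n,q_n$ are coprime, of degree exactly $n$, and unique up to a common factor. In particular, $r_n$ interpolates $e^z$ at the points $z_j$. Moreover:*

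*(i) In the disk $|z|\le 2c_0n-\rho_n$, the function $r_n$ has no zeros or poles, and*
$$|1-e^{-z}r_n(z)|\le2\exp\Big(N\eta\Big(\frac{|z|+\rho_n}{N}\Big)\Big).$$
*In particular, $r_n\to e^z$ locally uniformly in $\mathbb C$.*

*(ii) Normalize $q_n(0)=1$. There are numbers $v_n$ with $|v_n|\le\rho_n/N$ such that, locally uniformly,*
$$p_n(z)=e^{(1-v_n)z/2}\big(1+O(1/n)\big),\qquad q_n(z)=e^{-(1+v_n)z/2}\big(1+O(1/n)\big).$$

*(iii) There are numbers $c_n=1+O((\rho_n/n)^2)$ such that, locally uniformly,*
$$e^z-r_n(z)=(-1)^n\Big(\frac{e\,c_n}{2N}\Big)^{N}\omega_n(z)\,e^{(1+v_n)z}\big(1+O(1/n)\big).$$

*The implied constants depend only on $c$ and on the compact set.*

Above the constant 1, the interpolation conditions say nothing about the limit.

**Theorem 1.2.** *Let $c>1$ and let $f$ be any entire function. There are interpolation points with $\rho_n\le cn$ such that $r_n$ interpolates $e^z$ at these points and $r_n\to f$ locally uniformly in $\mathbb C$.*

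Theorem 1.1 contains the conjecture of [2], including its endpoint.

**Corollary 1.3.** *If $\rho_n\le c_0n$, then $r_n\to e^z$ locally uniformly, and for large $n$ the function $r_n$ has no zeros or poles in $|z|\le\rho_n$. The last assertion fails if $c_0$ is replaced by a larger constant.*

**Remark 1.4.** If $\rho_n=o(n)$, then $v_n\to0$, and all three assertions of [2, Theorem 1.1] follow. For linear growth, the correction $v_n$ cannot be omitted. Indeed, if all points equal $Ns$, the proof gives $v_n=-s/(1+\sqrt{1+s^2})$. The conjecture must therefore be read with this correction.

**Remark 1.5.** If all points equal $-cn$, then $r_n$ is a shifted Padé approximant. By [9], or [2, Theorem 1.4], it has a pole at $(2c_0-c+o(1))n$. This shows that the radius in (i) and the constant in Corollary 1.3 are sharp. These poles reach the origin only at $c=2c_0$, so the divergence threshold $c_0$ quoted for this example in [2, Remark 1.3] should read $2c_0$.

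We do not decide whether convergence holds in the borderline case $c=1$.

Our endpoint equations and Airy parametrices are those of [2, 11]. The new ingredient is the way the inequalities for the phase function are proved. In Section 2 we construct this function and estimate it by maximizing over all point distributions. In Section 3 we obtain the contours, using a mountain pass argument. Section 4 contains the steepest descent analysis, and Section 5 the proofs of the two theorems.

## 2. Construction of the phase function

We use the scaled variable $x=z/N$. Let $D_\kappa=\{|x|\le\kappa\}$, and let $\mathcal P_\kappa$ be the compact convex set of probability measures on $D_\kappa$, with the weak-\* topology.

### 2.1 The endpoint equations

A *solution* for $\sigma\in\mathcal P_\kappa$ consists of points $a,b\notin D_\kappa$ and a branch $R$ of $\sqrt{(x-a)(x-b)}$ in $|x|<\min(|a|,|b|)$ such that
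$$\int\frac{d\sigma(s)}{R(s)}=1,\qquad\int\frac{s\,d\sigma(s)}{R(s)}=m:=\frac{a+b}2.\tag{2.1}$$
Then $\int R'\,d\sigma=0$, so $a\neq b$. Put $w(x)=(x-b)/R(x)$, so that $w^2=(x-b)/(x-a)$. Equations (2.1) give
$$\int w\,d\sigma=-\int w^{-1}d\sigma=\frac{a-b}2.\tag{2.2}$$

For $t<\min(|a|,|b|)$, the map $w^2$ sends $D_t$ onto a disk not containing 0. Hence $w(D_t)$ lies in an open *quadrant*, that is, a sector with vertex 0 and opening $\pi/2$. Define
$$K(x,s)=i\,\frac{w(x)-w(s)}{w(x)+w(s)},\qquad H(x)=R(x)+\int\log\frac{K(x,s)}{x-s}\,d\sigma(s),$$
$$\Phi(x)=H(x)+\int\log(x-s)\,d\sigma(s),\qquad U=\operatorname{Re}\Phi,\qquad v=H'.$$
The function $H$ is analytic in $|x|<\min(|a|,|b|)$, and $U$ is subharmonic there. For $\sigma=\delta_s$, equations (2.1) force
$$R(x)=\sqrt{1+(x-s)^2},\qquad v(x)=\frac{x-s}{1+R(x)}.\tag{2.3}$$
For $\sigma=\delta_0$ we take $a=i$ and $\Phi=\eta$, so that $H(0)=1-\log2$.

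Direct computation gives
$$\partial_x\log K=\frac{R(s)}{R(x)(x-s)},\qquad \partial_a\log K=\frac{w(x)w(s)}{a-b},\qquad\partial_b\log K=\frac1{(b-a)w(x)w(s)},$$
$$\frac{R(x)-R(s)}{x-s}=w(x)+\frac{1-w(x)^2}{w(x)+w(s)}.$$
The first identity and (2.1) yield
$$\Phi'=Rh,\qquad h(x)=\int\frac{d\sigma(s)}{R(s)(x-s)}.\tag{2.4}$$
The Jacobian of (2.1) with respect to $(a,b)$ is $\frac14(b-a)h(a)h(b)$. We call a solution *nondegenerate* if this is nonzero. Such a solution varies smoothly with $\sigma$.

Since $\partial_aR=-w/2$ and $\partial_bR=-1/(2w)$, equations (2.2) say that $\partial_aH=\partial_bH=0$. Thus, **in computing first variations of $H$, we may prescribe the motion of $a$ and $b$ freely.** Keeping them fixed, we find for a variation $\dot\sigma$ of total mass zero that
$$\dot U(x)=\int\log|K(x,s)|\,d\dot\sigma(s),\qquad \dot v(x)=\frac{w(x)^2-1}{R(x)}\int\frac{d\dot\sigma(s)}{w(x)+w(s)}.\tag{2.5}$$
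Let $\sigma_\lambda$ be the image of $\sigma$ under $s\mapsto\lambda s$. Dilating $a$ and $b$ as well, we find
$$\lambda\frac{d}{d\lambda}H_{\sigma_\lambda}(\lambda x)=R_{\sigma_\lambda}(\lambda x)-1.\tag{2.6}$$

### 2.2 Existence

**Proposition 2.1.** *Let $\kappa<1/2$. There is a continuous family of nondegenerate solutions on $\mathcal P_\kappa$. It satisfies*
$$|a|,|b|\ge1-\kappa,\qquad |v(x)|\le|x|+\kappa\quad(|x|<1-\kappa),\tag{2.7}$$
$$\operatorname{Re}\big(x\Phi'(x)\big)>0\qquad(\kappa<|x|<1-\kappa),\tag{2.8}$$
*and $h$ has no zeros in $|x|>\kappa$.*

**Proof.** *Step 1: consequences of (2.7).* Suppose that a solution satisfies (2.7). For $t=|x|\in(\kappa,1-\kappa)$,
$$\operatorname{Re}\big(x\Phi'(x)\big)\ge\frac t{t+\kappa}-t(t+\kappa)>0,$$
which is (2.8). By (2.4), $xh(x)$ then has winding number zero on $|x|=t$. It tends to 1 at infinity, so it has no zeros in $|x|\ge t$. In particular, the solution is nondegenerate.

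The function $\Phi'^2=(x-a)(x-b)h^2$ is analytic in $|x|\ge1/2$ and equals 1 at infinity. On $|x|=1/2$ it is bounded in terms of $\kappa$. Its zeros $a,b$ are therefore bounded in terms of $\kappa$. So the solutions satisfying (2.7) form a compact set.

*Step 2: every continuous nondegenerate family on $\mathcal P_\kappa$ satisfies (2.7).* Let $\kappa_1>\kappa$ be the minimum of $\min(|a|,|b|)$ over the family. Fix $|x|<\kappa_1$ and $\theta\in\mathbb R$, and let $\sigma$ maximize $\operatorname{Re}(e^{i\theta}v(x))$. Vary $\sigma$ towards Dirac masses and use (2.5). This shows that $\sigma$ is carried by the points of $D_\kappa$ at which a certain nonzero real linear functional of
$$F(s)=\frac1{w(x)+w(s)}$$
is maximal.

We claim that $F(D_\kappa)$ is strictly convex. Take an open quadrant containing $w(x)$ and $w(D_\kappa)$. It is the intersection of two half-planes, and $-w(x)$ lies outside both of their closures. So $u\mapsto1/(w(x)+u)$ maps the quadrant onto an intersection of two disks. Consequently, $F$ extends to a conformal map of a circular domain containing $D_\kappa$ onto a convex domain. By Study's theorem [6, §2.5], such a map sends every closed subdisk onto a convex set. The boundary of this set is analytic, which proves the claim.

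The maximizer is therefore a Dirac mass. By (2.3), the whole family satisfies $|v(x)|\le|x|+\kappa$ for $|x|<\min(\kappa_1,1-\kappa)$.

Suppose that $\kappa_1<1-\kappa$, and choose $\sigma$ with, say, $|b|=\kappa_1$. Since $\Phi'(x)\to0$ as $x\to b$, we obtain
$$\frac1{\kappa_1+\kappa}\le\Big|\int\frac{d\sigma(s)}{b-s}\Big|=|v(b)|\le\kappa_1+\kappa<1.$$
This is impossible, so (2.7) holds.

*Step 3: continuation.* Fix $\kappa_*<1/2$. By Steps 1 and 2, all such families with $\kappa\le\kappa_*$ lie in one compact set of nondegenerate solutions. Every measure in $\mathcal P_{\kappa+\varepsilon}$ is close to its dilate in $\mathcal P_\kappa$. The implicit function theorem therefore extends a family from $\mathcal P_\kappa$ to $\mathcal P_{\kappa+\varepsilon}$, with $\varepsilon>0$ depending only on $\kappa_*$. Starting from $\kappa=0$, we reach $\kappa_*$ in finitely many steps. ∎

By local uniqueness and connectedness, the families for different $\kappa$ agree. From now on we use these solutions, and we fix the branch of the logarithm in $H$ by continuity from $\delta_0$.

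### 2.3 A sharp upper bound

Measures that are extremal for $U$ need not be Dirac masses, but they have at most two atoms.

**Lemma 2.2.** *Let $0<\kappa<1/2$ and $|x|<1-\kappa$. Suppose that $\sigma$ is carried by the circle $|s|=\kappa$ and is not a Dirac mass. Suppose that $|K(x,\cdot)|$ is constant on $\operatorname{supp}\sigma$, and that its derivative along the circle vanishes there. Then $\sigma=\pi_1\delta_{s_1}+\pi_2\delta_{s_2}$, and for some $\theta>0$,*
$$R_j:=R(s_j)>0,\qquad|x-s_j|=\theta R_j\qquad(j=1,2).$$

**Proof.** Let $w_1\neq w_2$ be points of $w(\operatorname{supp}\sigma)$. The level set of $|K(x,\cdot)|$ is a circle in the $w$-plane, tangent to the image of $|s|=\kappa$ at $w_1$ and $w_2$. Let $T_1,T_2$ be the tangent directions.

For tangents to a circle, $T_1T_2/(w_1-w_2)^2$ is real. The image of $|s|=\kappa$ under $w^2$ is also a circle, so $w_1w_2T_1T_2/(w_1^2-w_2^2)^2$ is real too. Hence $w_1w_2/(w_1+w_2)^2$ is real, which means that $w_1/w_2$ is positive or unimodular. This holds for every pair of points. So either $\arg w$ or $|w|$ is constant on $\operatorname{supp}\sigma$.

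Write $w(s)/w(x)=e^{\xi+i\psi}$ with $|\psi|<\pi/2$. Then
$$|K|^2=\frac{\cosh\xi-\cos\psi}{\cosh\xi+\cos\psi},\qquad\frac{|x-s|^2}{|R(s)|^2}=\frac{4|R(x)|^2}{|a-b|^2}\,(\cosh^2\xi-\cos^2\psi).$$
Since $|K|$ and one of $\xi,\psi$ are constant on the support, so are both $\cosh\xi$ and $\cos\psi$. Thus there are exactly two atoms, and $|x-s_j|/|R_j|$ does not depend on $j$.

If $\arg w_1=\arg w_2$, then (2.2) forces $w_1,w_2$ to be purely imaginary. If $|w_1|=|w_2|$, it forces $|w_j|=1$ and $\int\operatorname{Re}w\,d\sigma=0$. Recall that $w_1,w_2$ lie in a common quadrant. In both cases, the numbers $w_j-1/w_j=(a-b)/R_j$ therefore lie on the same half of the imaginary axis. So $R_1/R_2>0$, and (2.1) gives $R_j>0$. ∎

In the situation of the lemma, put $\nu_j=\pi_j/R_j>0$. Then
$$\sum\nu_j=\sum\nu_jR_j=1,\qquad m=\sum\nu_js_j,\qquad R_1^2-R_2^2=(\nu_2-\nu_1)(s_1-s_2)^2.\tag{2.9}$$

**Proposition 2.3.** *If $\sigma\in\mathcal P_\kappa$ with $\kappa<1/2$, and $|x|<1-\kappa$, then $U(x)\le\eta(|x|+\kappa)$.*

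**Proof.** We may assume that $\kappa>0$. Put $\ell=|x|+\kappa$, fix $\varepsilon>0$, and consider
$$\Psi(\lambda,\sigma)=U_{\sigma_\lambda}(\lambda x)-\eta(\lambda\ell)-\varepsilon\lambda.$$
This function extends upper semicontinuously to $[0,1]\times\mathcal P_\kappa$, with
$$\Psi(0,\sigma)=\int\log\frac{|x-s|}{\ell}\,d\sigma(s)\le0.$$
Suppose that its maximum is positive. It is then attained at some $\lambda>0$. Replace $x,\kappa,\ell,\sigma$ by their dilates by $\lambda$. The left derivative in $\lambda$ is nonnegative, so (2.6) and $\ell\eta'(\ell)=\sqrt{1+\ell^2}$ give
$$\operatorname{Re}R(x)>\sqrt{1+\ell^2}.\tag{2.10}$$

By (2.5), $\sigma$ is carried by the points where $|K(x,\cdot)|$ attains its maximum on $D_\kappa$. A Dirac mass contradicts (2.10), by (2.3). So Lemma 2.2 applies, and we may assume $R_1\ge R_2$.

By (2.9), $R_1^2-R_2^2\le|s_1-s_2|^2\le\theta^2(R_1+R_2)^2$. Hence
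$$(R_1-R_2)^2\le\theta^2(R_1^2-R_2^2).$$
Now $R(x)^2=(x-m)^2+\sum\nu_j\big(R_j^2-(s_j-m)^2\big)$. Therefore
$$\begin{aligned}|R(x)|^2&\le\sum\nu_j\big(R_j^2+|x-s_j|^2\big)\\&=1+\nu_1\nu_2(R_1-R_2)^2+\theta^2R_1^2-\nu_2\theta^2(R_1^2-R_2^2)\\&\le1+|x-s_1|^2\le 1+\ell^2.\end{aligned}$$
This contradicts (2.10). So $\Psi\le0$, and we let $\varepsilon\to0$. ∎

## 3. Construction of the contours

Fix $0<\kappa<1/2$ and $t\in(\kappa,1-\kappa)$, and let $\mathbb T=\partial D_t$.

### 3.1 Trajectories outside the disk

In $|x|\ge t$, the function $\Phi'^2$ has exactly two zeros, $a$ and $b$, and they are simple. At infinity, $\Phi=\pm x+\mathrm{const}+O(1/x)$. Continuation around $a$ or $b$ changes $(R,w,K,U)$ into $(-R,-w,-1/K,-U)$. Thus $|U|$ is single-valued, and it vanishes at $a$ and $b$.

A *trajectory* is a curve along which $\Phi'\,dx$ is real. Three trajectories leave each of $a$ and $b$.

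**Lemma 3.1.** *One trajectory $\ell_a$ from $a$ reaches $\mathbb T$, at a point $a'$. Along the other two, $\operatorname{Re}x$ tends to $+\infty$ and $-\infty$, respectively. The same holds for $b$, with $\ell_b$ and $b'$. These curves depend continuously on $\sigma\in\mathcal P_\kappa$.*

**Proof.** Along a trajectory from $a$ or $b$, the value of $|U|$ equals the length $\int|\Phi'\,dx|$ travelled. So the trajectory cannot end at $a$ or $b$. Either it reaches $\mathbb T$, transversally by (2.8), or $|U|\to\infty$ and it tends to infinity in the direction $+1$ or $-1$.

Each of these three outcomes persists under small changes of $\sigma$. Since $\mathcal P_\kappa$ is convex, it suffices to consider $\sigma=\delta_0$.

In that case $U=\operatorname{Re}\eta$ in the plane slit along $\pm i[1,\infty)$, and $U\le0$ on the imaginary axis. One trajectory runs down this axis from $i$. Along the other two, $U$ is positive and increasing. They therefore stay in the right and left half-planes, and by (2.8) they cannot reach $\mathbb T$. The point $-i$ is symmetric. ∎

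Join the two trajectories going to the right by a distant vertical segment. This gives an arc $\Gamma_+$ from $a$ to $b$. Define $\Gamma_-$ on the left in the same way.

Distinct trajectories do not meet, so the configuration is isotopic to that of $\delta_0$. In particular:

- $\Gamma_+\cup\Gamma_-$ bounds a Jordan domain $\mathcal D$ containing $D_t$ and the open arcs $\ell_a,\ell_b$.
- $R$ continues analytically from $D_t$ to $\mathbb C\setminus\Gamma_-$, with $R\sim x$ at infinity.
- With values taken from inside $\mathcal D$, we have $U>0$ on $\Gamma_\pm$ and $U<0$ on $\ell_a\cup\ell_b$, except at $a$ and $b$.

### 3.2 A path through the disk

**Lemma 3.2.** *There is $\delta=\delta(\kappa,t)>0$ with the following property. For every finitely supported $\sigma\in\mathcal P_\kappa$, the points $a'$ and $b'$ are joined in $D_t$ by a path on which $U\le-\delta$.*

**Proof.** By compactness, choose $\delta\in(0,0.09)$ such that $U(a'),U(b')\le-2\delta$ for all $\sigma\in\mathcal P_\kappa$. Let $L(\sigma)$ be the infimum of $\max_\gamma U$ over all paths $\gamma\subset D_t$ from $a'$ to $b'$.

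The function $U_\sigma(x)$ is jointly upper semicontinuous, and it is jointly continuous near $\mathbb T$. Hence $L$ is upper semicontinuous. On the compact set of measures with at most $k$ atoms, it attains its maximum $L$ at some $\sigma$. It suffices to show that $L\le-2\delta$. Suppose that $L>-2\delta$.

*Step 1: a separating saddle.* Let $T_1,T_2$ be the two arcs of $\mathbb T\setminus\{a',b'\}$. The compact set $X=\{x\in D_t:U(x)\ge L\}$ separates $a'$ from $b'$. It therefore has a component meeting both arcs.

Let $X_j$ consist of the points of $X$ from which a path in $D_t$ leads to $T_j$, with $U>L$ on it except possibly at its initial point. Constant paths are allowed. By the maximum principle, $X=X_1\cup X_2$.

Near an interior point of $D_t$ where $U=L$, the set $\{U>L\}$ consists of finitely many sectors. Near a point of $T_j\cap X$, all points of $X$ belong to $X_j$, by (2.8). It follows that $X_1$ and $X_2$ would both be closed if they were disjoint. This is incompatible with the component found above.

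So there are a point $x_0\in X_1\cap X_2$ and a path $\Gamma$ from $T_1$ to $T_2$ on which $U>L$, except possibly at $x_0$. By the definition of $L$, no path from $T_1$ to $T_2$ has $U>L$ throughout. Hence $U(x_0)=L$. Moreover, $x_0$ is an interior critical point of $U$, since otherwise $\Gamma$ could be pushed off $x_0$ into $\{U>L\}$. Thus $h(x_0)=0$.

*Step 2: reduction to two atoms.* Suppose that some admissible change of the weights or positions of the atoms increased $U(x_0)$ to first order. After a small such change, we would have $U>L$ on all of $\Gamma$. The path $\Gamma$ would still separate $a'$ from $b'$, contradicting maximality.

Now use (2.5) and the fact that $\partial_s\log K\ne0$. They show that all atoms lie on $|s|=\kappa$, that $|K(x_0,\cdot)|$ takes the same value at all of them, and that its tangential derivative vanishes there. A Dirac mass is excluded because $h(x_0)=0$. So Lemma 2.2 applies with $x=x_0$.

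*Step 3: the value at the saddle.* The equation $h(x_0)=0$ reads $\sum\nu_j/(x_0-s_j)=0$. Hence $x_0$ lies on $[s_1,s_2]$, and $\nu_j$ is proportional to $|x_0-s_j|=\theta R_j$. So $\nu_j=R_j/(R_1+R_2)$.

If $R_1\ne R_2$, then (2.9) gives $R_1+R_2=|s_1-s_2|<1$, contradicting $\sum\nu_jR_j=1$. Thus $R_1=R_2=1$, and $x_0=m$ is the midpoint of $[s_1,s_2]$.

Put $\tau=(s_1-s_2)/2$, so that $|\tau|<1/2$. Then $R(m)=d:=\sqrt{1-\tau^2}$. Using $w(m)^2=-1$ and $w(s_j)=w(m)d\pm\tau$, we find $|K(m,s_j)|=|\tau|/|1+d|$. Consequently
$$L=\operatorname{Re}d+\log\frac{|\tau|}{|1+d|}\le\frac{\sqrt5}2-\log(2+\sqrt3)<-0.19<-2\delta,$$
a contradiction. ∎

## 4. Steepest descent analysis

Keep $\kappa$ and $t$ as in Section 3. Let $\sigma$ be the normalized counting measure of $N=2n+1$ points $s_j\in D_\kappa$, and put
$$\Omega(x)=\prod_j(x-s_j),\qquad G=(-1)^n\,\Omega\,e^{NH},\qquad A=R^{-1/2}e^{-NH/2}.$$
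Note that $|G|=e^{NU}$.

**Proposition 4.1.** *For $n\ge n_0(\kappa,t)$ there are coprime polynomials $P,Q$ of degree exactly $n$ such that*
$$Qe^{Nx/2}-Pe^{-Nx/2}=AG\,\big(1+O(1/n)\big)\qquad\text{in }D_t.\tag{4.1}$$
*At each point of $D_t$, at least one of $Qe^{Nx/2}$ and $Pe^{-Nx/2}$ equals $A(1+O(1/n))$. The error terms are uniform in $x$ and in the points $s_j$.*

It suffices to show that every sequence of configurations has a subsequence along which this holds. We may thus assume that the counting measures $\sigma_n$ converge. We omit the index $n$ from $a,b,R,U$.

### 4.1 Choice of the contours

Let $\gamma_n$ be the paths of Lemma 3.2. Their diameters are bounded below, and the functions $U$ are subharmonic and uniformly bounded above near $D_t$.

We use Beurling's projection theorem [8, §4.5] in the following form. Let $u\le M$ be subharmonic in a disk of radius $\varepsilon_0$. Suppose that $u\le-\delta$ on a path joining the boundary to a point at distance $\varepsilon$ from the centre. Then the value of $u$ at the centre is at most $-\delta+\frac4\pi(M+\delta)\sqrt{\varepsilon/\varepsilon_0}$.

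It follows that $U\le-\delta/2$ within a fixed distance of $\gamma_n$. Pass to a subsequence along which $\gamma_n$ converges in the Hausdorff metric. We obtain a fixed connected open set, containing the limits of $a'$ and $b'$, on which $U\le-\delta/2$ for large $n$.

Take small fixed disks $V_a,V_b$ around the limits of $a,b$, disjoint from $D_t$. Outside these disks, use the arcs $\Gamma_\pm$ of the limit measure. Use also a fixed simple arc $\Gamma_0\subset\mathcal D$ that follows $\ell_a$, crosses the open set just found, and follows $\ell_b$. Inside the disks, modify the three arcs so that they end at $a$ and $b$.

For large $n$, and outside $V_a\cup V_b$, the function $G$ is exponentially small near $\Gamma_0$. Likewise $1/G$, continued from $\mathcal D$, is exponentially small near $\Gamma_\pm$. The arc $\Gamma_0$ splits $\mathcal D$ into two domains $\mathcal D_\pm$, adjacent to $\Gamma_\pm$.

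### 4.2 Outside parametrix

We have
$$G=(-1)^ne^{NR}\prod_jK(x,s_j),\qquad A^2=\frac{(-1)^n\Omega}{GR}.$$
Thus $G$ is analytic in $\mathbb C\setminus\Gamma_-$ and vanishes exactly at the points $s_j$. Moreover $G(a)=i$ and $G(b)=-i$.

The function $A^2$ has no zeros and behaves like a multiple of $x^{2n}e^{-Nx}$ at infinity. So $A$ is also analytic in $\mathbb C\setminus\Gamma_-$, and
$$A\sim C_1x^ne^{-Nx/2},\qquad AG\sim C_2x^ne^{Nx/2}\qquad(x\to\infty),\tag{4.2}$$
with $C_1C_2\neq0$.

On $\Gamma_-$, the outer and inner boundary values satisfy
$$R_o=-R_i,\qquad G_o=-1/G_i,\qquad A_o=-A_iG_i.$$
To check the last sign, note that $A$ behaves like $(x-a)^{-1/4}$ at $a$, so that $A_o/A_i\to-i=-G(a)$ there.

Put
$$W=\begin{pmatrix}1&1\\-R&R\end{pmatrix},\qquad Z=W\begin{pmatrix}A&0\\0&AG\end{pmatrix}B,$$
where
$$B=I\ \text{ outside }\mathcal D,\qquad B=\begin{pmatrix}1&1\\0&1\end{pmatrix}\text{ in }\mathcal D_+,\qquad B=\begin{pmatrix}1&1\\-1&0\end{pmatrix}\text{ in }\mathcal D_-.$$
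On $\Gamma_+$, $\Gamma_0$ and $\Gamma_-$, the two boundary values of $Z$ differ by the respective left factors
$$W\begin{pmatrix}1&1/G\\0&1\end{pmatrix}W^{-1},\qquad W\begin{pmatrix}1&0\\-G&1\end{pmatrix}W^{-1},\qquad W\begin{pmatrix}1&-1/G\\0&1\end{pmatrix}W^{-1},$$
where $R$ and $G$ are taken from $\mathcal D$. Outside $V_a\cup V_b$, these factors are exponentially close to $I$. The middle one is analytic at the points $s_j$, so $\Gamma_0$ may pass through them.

### 4.3 Local Airy parametrices

Since $h(a)\ne0$, in $V_a$ we can write
$$G=i\exp\big(-\tfrac43\zeta^{3/2}\big),\qquad\zeta=N^{2/3}f_n(x).$$
Here $f_n$ is conformal, vanishes at $a$, and converges as $n\to\infty$. The arcs $\Gamma_0$ and $\Gamma_\pm$ cross $\partial V_a$ near $\arg\zeta=0$ and $\arg\zeta=\pm2\pi/3$.

Let $y_j(\zeta)=e^{2\pi ij/3}\operatorname{Ai}(e^{2\pi ij/3}\zeta)$, so that $y_0+y_1+y_2=0$. Define
$$Z_a=2i\sqrt\pi\,A\,e^{-\frac23\zeta^{3/2}}\begin{pmatrix}\zeta^{1/4}&0\\0&-R\,\zeta^{-1/4}\end{pmatrix}\begin{pmatrix}y_2&-y_1\\y_2'&-y_1'\end{pmatrix}.$$
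The squares of the two diagonal prefactors are constant multiples of $\Omega\zeta^{1/2}/R$ and $\Omega R\zeta^{-1/2}$. These are analytic and nonzero in $V_a$. Hence $Z_a$ is analytic and invertible there.

Multiplication by $B^{-1}$ turns the row $(y_2,-y_1)$ into $(y_2,y_0)$ in $\mathcal D_+$ and into $(-y_1,y_0)$ in $\mathcal D_-$. In each of the three regions we can therefore use the expansion
$$\operatorname{Ai}(\zeta)=\frac{\zeta^{-1/4}}{2\sqrt\pi}\,e^{-\frac23\zeta^{3/2}}\big(1+O(\zeta^{-3/2})\big),\qquad|\arg\zeta|\le\pi-\varepsilon,$$
and its derivative. This gives $Z_aZ^{-1}=I+O(1/n)$ on $\partial V_a$.

The parametrix $Z_b$ in $V_b$ is defined in the same way, with $i$ replaced by $-i$ and with $y_1,y_2$ interchanged.

### 4.4 Final transformation

Let $\widetilde Z$ equal $Z_a$ in $V_a$, $Z_b$ in $V_b$, and $Z$ elsewhere. Its jumps lie on a fixed compact contour. They are analytic and equal to $I+O(1/n)$ in a fixed neighbourhood of each arc.

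The small-norm theorem for RH problems [3, 4] then gives a matrix $S$, analytic off the contour, such that
$$S(x)=I+O\Big(\frac1{n(1+|x|)}\Big)$$
uniformly, and such that $Y=S\widetilde Z$ has no jumps. Thus $Y$ is entire. Outside $V_a\cup V_b$, the first row of $YB^{-1}$ is
$$\big(A(1+O(1/n)),\ AG(1+O(1/n))\big).\tag{4.3}$$

By (4.2), $P=Y_{11}e^{Nx/2}$ and $Q=Y_{12}e^{-Nx/2}$ are polynomials of degree exactly $n$. The row (4.3) equals $(Y_{11},Y_{12}-Y_{11})$ in $\mathcal D_+$ and $(Y_{12},Y_{12}-Y_{11})$ in $\mathcal D_-$. This gives the asserted asymptotics.

At each $s_j$, it follows that $Y_{11}=Y_{12}\ne0$. At all other points $Y$ is invertible, since $\det Z=2(-1)^n\Omega$ and $Z_a,Z_b$ are invertible. So $P$ and $Q$ are coprime, and Proposition 4.1 is proved. ∎

## 5. Proof of the main results

### 5.1 Proof of Theorem 1.1

Put $s_j=z_j/N$. If $\rho_n/N\le1/4$, take $(\kappa,t)=(1/4,\,0.7)$. Otherwise take $(\kappa,t)=(c/2,\,1/2)$. In both cases the points $s_j$ lie in $D_\kappa$, and $z/N\in D_t$ whenever $|z|\le2c_0n-\rho_n$.

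By (4.1), the polynomials $P(z/N)$ and $Q(z/N)$ satisfy (1.1). They are coprime and of degree $n$. Since $r_n$ is unique, every pair $(p_n,q_n)$ is a constant multiple of this one.

*Assertion (i).* Apply Proposition 2.3 with the radius $\rho_n/N$. For $x=z/N$ and $|z|+\rho_n\le2c_0n$, it gives
$$|G(x)|\le\exp\Big(N\eta\Big(\frac{|z|+\rho_n}N\Big)\Big)\le\exp\Big(N\eta\big(c_0(1-1/N)\big)\Big)\le e^{-1}.\tag{5.1}$$
The last step uses $\eta(c_0)=0$ and $\eta'(u)\ge1/u$.

By Proposition 4.1, each of $Pe^{-Nx/2}$ and $Qe^{Nx/2}$ has the form $A(1+\vartheta)$ with $|\vartheta|\le|G|+O(1/n)$. So neither vanishes, and
$$1-e^{-z}r_n(z)=\frac{G(x)\,(1+O(1/n))}{1+\vartheta}.\tag{5.2}$$
Since $1/(1-e^{-1})<2$, assertion (i) follows. For bounded $z$, the first bound in (5.1) is exponentially small, because $c/2<c_0$.

*Assertions (ii) and (iii).* Put $v_n=v(0)$ and $c_n=2e^{H(0)-1}$. By (2.7), $|v_n|\le\rho_n/N$. For bounded $z$,
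$$NH(z/N)=NH(0)+v_nz+O(1/n).$$
Hence
$$A(z/N)=A(0)\,e^{-v_nz/2}\big(1+O(1/n)\big),$$
$$G(z/N)=(-1)^n\Big(\frac{e\,c_n}{2N}\Big)^N\omega_n(z)\,e^{v_nz}\big(1+O(1/n)\big).$$
Since $\vartheta=O(1/n)$ for bounded $z$, the first formula gives (ii). The second, with (5.2), gives (iii).

It remains to estimate $c_n$. For a measure in $\mathcal P_\varepsilon$ with $\varepsilon\le c/2$, the identity $\int R'\,d\sigma=0$ gives $R'(0)=O(\varepsilon)$. Then $\int d\sigma/R=1$ gives $R(0)=1+O(\varepsilon^2)$. By (2.6),
$$\log c_n=\int_0^1\big(R_{\sigma_\lambda}(0)-1\big)\frac{d\lambda}\lambda=O\big((\rho_n/n)^2\big).\qquad∎$$

Corollary 1.3 follows from assertion (i) and Remark 1.5.

### 5.2 Proof of Theorem 1.2

Let $P_l/Q_l$ be the Padé approximant of degree $l$ to $e^z$, with $Q_l(0)=1$. The classical explicit formulas give $|P_l(z)|,|Q_l(z)|\le e^{|z|/2}$ and
$$Q_l(z)e^z-P_l(z)=\frac{(-1)^l\,l!^2}{(2l)!\,(2l+1)!}\,z^{2l+1}e^{z/2}g_l(z).$$
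Here $g_l$ is entire, $g_l(0)=1$ and $|g_l(z)|\le e^{|z|/2}$. Moreover, $g_l(2iy)$ is a constant multiple of $y^{-l-1/2}J_{l+1/2}(y)$.

Fix $c'\in(1,c)$. The function $\sqrt y\,J_{l+1/2}(y)$ solves
$$u''+\big(1-l(l+1)/y^2\big)u=0.$$
For large $n$ and all $l\le n$, the coefficient of $u$ is bounded below by a positive constant on $[\frac{1+c'}2n,\,c'n]$. By Sturm's comparison theorem, this interval contains at least $\beta n$ zeros of $J_{l+1/2}$, for some $\beta=\beta(c')\in(0,1)$.

Put $k=\lfloor\beta n\rfloor$, $l=n-k$ and $\xi=-ic'n$, and define
$$E(z)=z^k\big(Q_l(z-\xi)e^{z-\xi}-P_l(z-\xi)\big).$$
This function has $k$ zeros at 0, $2l+1$ zeros at $\xi$, and at least $k$ further zeros on the segment $i[-c'n,c'n]$. So it has at least $2n+1$ zeros in $|z|\le c'n$.

Below, $C$ denotes constants independent of $n$. Cartan's minimum modulus theorem [7, Chapter I, Theorem 11], applied to $g_l$, gives the following for each $\varepsilon>0$. In $|z|\le2cn$, outside disks of total radius at most $\varepsilon n$, we have $|g_l|\ge e^{-C(\varepsilon)n}$. We can therefore choose $t_n\in[\frac{c+c'}2n,\,cn]$ such that
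$$|E(z)|\ge n^ke^{-Cn}\qquad(|z|=t_n).$$

Let $T_n$ be the Taylor polynomial of $f$ of degree $\lfloor\sqrt n\rfloor$. Put
$$q(z)=z^ke^{-\xi}Q_l(z-\xi)+n^{k/2},\qquad p(z)=z^kP_l(z-\xi)+n^{k/2}T_n(z)+\varepsilon_n,$$
where $\varepsilon_n\in[0,1]$ is chosen so that $p$ and $q$ are coprime. On $|z|=t_n$,
$$|qe^z-p-E|\le n^{k/2}e^{Cn}<|E|$$
for large $n$, because $k\log n/n\to\infty$.

By Rouché's theorem, $qe^z-p$ has at least $2n+1$ zeros in $|z|<cn$. Take $2n+1$ of them as the interpolation points. Then $r_n=p/q$. Since $p$ and $q$ are coprime, $q$ does not vanish at these points, so $r_n$ interpolates $e^z$ there.

On a compact set, the first terms of $p$ and $q$ are $O(e^{Cn})=o(n^{k/2})$. Hence $n^{-k/2}q\to1$ and $n^{-k/2}p\to f$, and so $r_n\to f$ locally uniformly. For the finitely many remaining $n$, place all points at 0. ∎
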